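\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\whp{w.h.p.}

\begin{document}

\title{Rainbow Connection of Random Regular Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rainbow connection $rc(G)$ of a connected graph $G$ is the least number of colors in an edge coloring under which every two vertices are joined by a path that repeats no color. Dudek, Frieze and Tsourakakis proved that for fixed $r\ge4$ the random $r$-regular graph $G(n,r)$ has $rc(G(n,r))=O(\log n)$ with probability tending to one.

We give a short elementary proof, which treats all $r\ge3$ at once. The coloring is deterministic and works in every bridgeless expander.
\end{abstract}

\section{Introduction}

A walk in an edge colored graph is \emph{rainbow} if no color occurs on it twice. The \emph{rainbow connection} $rc(G)$ of a connected graph $G$ is the least number of colors for which some coloring joins every two vertices by a rainbow path. This parameter is due to Chartrand, Johns, McKeon and Zhang~\cite{CJMZ}; see~\cite{LSS} for a survey. It is never smaller than the diameter. In the other direction, Basavaraju, Chandran, Rajendraprasad and Ramaswamy~\cite{BCRR} showed that a bridgeless graph of radius $\rho$ has $rc(G)\le\rho(\rho+2)$, and that this is sharp.

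Let $G(n,r)$ be a uniformly random $r$-regular graph on $n$ vertices, where $r\ge3$ is fixed and $rn$ is even. Frieze and Tsourakakis~\cite{FT} proved that its rainbow connection is \whp\footnote{With high probability, that is, with probability $1-o(1)$ as $n\to\infty$. Logarithms without a base are natural.} polylogarithmic in $n$. Dudek, Frieze and Tsourakakis~\cite{DFT} obtained $O(\log n)$ for $r\ge4$, by analyzing a random greedy coloring along trees grown from each pair of vertices. Molloy~\cite{M} later settled the case $r=3$.

The simplest earlier proof known to us is that of Kam\v{c}ev, Krivelevich and Sudakov~\cite{KKS}, which applies for $r\ge5$ and gives $O(\log n/\log r)$. They split the edges into two spanning subgraphs of small diameter and color each by distance from a root. The splitting comes from the contiguity theorems for random regular graphs and from known diameter estimates, with a further argument for $r=5$. For $r=4$ there are barely enough edges for two disjoint spanning trees, and for $r=3$ there are too few.

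In this paper we prove the theorem of~\cite{DFT}, together with the cubic case, by one argument.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every fixed $r\ge3$, \whp\ $rc(G(n,r))\le C\log n$.
\end{theorem}

\noindent For fixed $r$ the order $\log n$ cannot be improved, since every connected $r$-regular graph has diameter $\Omega(\log n)$.

Theorem~\ref{thm:main} follows from a deterministic statement. Write $e(X,Y)$ for the number of edges between disjoint vertex sets $X$ and $Y$.

\begin{theorem}\label{thm:exp}
Let $0<\phi\le1$, and let $G=(V,E)$ be a bridgeless graph with $n\ge2$ vertices and maximum degree at most $r$, where $r\ge1$. Suppose that
\begin{equation}\label{eq:exp}
e(S,V\setminus S)\ge\phi r|S|\qquad\text{whenever }|S|\le n/2 .
\end{equation}
Then $rc(G)=O(\phi^{-4}\log n)$, with an absolute implied constant.
\end{theorem}

\noindent For regular graphs whose degree is large in terms of $\phi$ (and at least $324$), the bound $O(\phi^{-1}\log n)$ was proved in~\cite{KKS}. The point of Theorem~\ref{thm:exp} is that it allows small degrees. The only result that we quote without proof is the basic property of the configuration model stated in Section~\ref{sec:config}.

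\section{Proof of Theorem~\ref{thm:main}}

\subsection{Outline of strategy}

We grow a rainbow connected set $D$, starting from a single vertex, by attaching ears to it. Any number of ears can share one palette, provided that the colors increase along each ear. In the first round we spend $O(\log n)$ colors on ears taken from a breadth first tree, and $D$ reaches linear size. From then on, a constant fraction of the vertices outside $D$ lie on edge disjoint ears of bounded length. So each later round costs $O(1)$ colors, and $O(\log n)$ rounds suffice.

The idea of attaching ears with a shared palette comes from~\cite{BCRR}. Lemma~\ref{lem:color} isolates the coloring argument in their Lemma~3, and the labels in our first round follow their pattern. What is new is the choice of ears. Each round in~\cite{BCRR} reduces the maximum distance to $D$ by one, which leads to $O(\log^2n)$ colors here. We measure progress by the number of vertices outside $D$ instead.

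\subsection{Ear lemmata}

Let $G=(V,E)$ be a graph and let $\emptyset\ne D\subseteq V$. An \emph{ear} of $D$ is a path or cycle $v_0v_1\ldots v_k$, with $k\ge2$, such that $v_0,v_k\in D$ and $v_1,\ldots,v_{k-1}\notin D$. Given integer labels on its edges, the ear is \emph{increasing} if the labels strictly increase from $v_0$ to $v_k$. A graph with one vertex has rainbow connection $0$.

\begin{lemma}\label{lem:color}
Let $G[D]$ be connected. Consider a family of ears of $D$, not necessarily disjoint, and suppose that their edges can be labeled from $\{1,\ldots,L\}$ so that every ear is increasing. Let $D'$ consist of $D$ and all vertices of these ears. Then $G[D']$ is connected and
\[
rc(G[D'])\le rc(G[D])+L .
\]
\end{lemma}

\begin{proof}
Keep an optimal coloring of $G[D]$, which contains no edge of an ear. Use the labels as $L$ new colors, and give any remaining edge of $G[D']$ the new color $1$.

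For $x\in D'\setminus D$, fix an ear through $x$ and let $h(x)$ be the label of the edge by which it enters $x$. Following this ear backward from $x$, we reach $D$ using distinct labels that are at most $h(x)$. Following it forward, we reach $D$ using distinct labels that exceed $h(x)$. For $x\in D$, put $h(x)=0$ and take both routes to be empty.

Now let $x,y\in D'$, with $h(x)\le h(y)$. Go backward from $x$, go forward from $y$, and join the two vertices reached by a rainbow path in $G[D]$. This gives a rainbow walk between $x$ and $y$, and hence a rainbow path.
\end{proof}

Our supply of ears comes from a folklore pairing argument.

\begin{lemma}\label{lem:ears}
If $G$ is connected and bridgeless, then $D$ has at least $e(D,V\setminus D)/3$ pairwise edge disjoint ears.
\end{lemma}

\begin{proof}
Let $K$ be a component of $G-D$, and suppose that $k$ edges join it to $D$. By hypothesis $k\ge2$, so we can form $\lfloor k/2\rfloor\ge k/3$ disjoint pairs of these edges. Complete each pair to an ear by a path in $K$, possibly a single vertex. Choose the pairs and the paths so that the total length is minimum.

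Suppose that two of the paths share an edge $uv$. Deleting it from both leaves two pieces ending at $u$ and two ending at $v$. Joining the first two pieces at $u$ and the other two at $v$ pairs up the same four edges with smaller total length, a contradiction. So the ears are edge disjoint. Now sum over $K$.
\end{proof}

\subsection{Configuration model}\label{sec:config}

Give each of $n$ vertices $r$ points, and take a uniformly random perfect matching of the $2m=rn$ points. Reading each matched pair as an edge produces an $r$-regular multigraph. For fixed $r$, this multigraph is simple with probability bounded away from zero as $n\to\infty$, and conditioned on being simple it is distributed as $G(n,r)$ (Bollob\'as~\cite{B80}). Hence a property that holds \whp\ for the multigraph also holds \whp\ for $G(n,r)$.

\subsection{Expansion}

It is classical that $G(n,r)$ is \whp\ an expander~\cite{B88} and $r$-connected~\cite{W81}. For completeness, here is a first moment proof of the weak form that we need.

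\begin{lemma}\label{lem:exp}
Fix $r\ge3$. Then \whp\ every vertex set $S$ of $G(n,r)$ with $1\le|S|\le n/2$ satisfies $e(S,V\setminus S)>\max\{1,r|S|/200\}$.
\end{lemma}

\begin{proof}
Single vertices satisfy this in any simple $r$-regular graph. So we work in the configuration model and let $2\le s\le n/2$ and $0\le k\le\max\{1,rs/200\}$. If exactly $k$ edges leave a set of $s$ vertices, then $2a=rs-k$ of its $rs$ points are matched among themselves. For $2a$ given points this has probability
\[
\prod_{i=0}^{a-1}\frac{2a-2i-1}{2m-2i-1}\le\prod_{i=0}^{a-1}\frac{a-i}{m-i}=\binom ma^{-1}.
\]
Put $b=a-s=(r/2-1)s-k/2$. Since $r\ge3$ and $k\le rs/6$, we have $rs/12\le b\le(r/2-1)s$. As $m-n=(r/2-1)n$, it follows that
\[
\binom ma\ge\binom ns\binom{m-n}{b}\ge\binom ns\Bigl(\frac{m-n}{b}\Bigr)^{b}\ge\binom ns\Bigl(\frac ns\Bigr)^{rs/12}.
\]
The expected number of $s$-sets with exactly $k$ leaving edges is therefore at most $\binom{rs}{k}(s/n)^{rs/12}$. Over our range of $k$ we have $\sum_k\binom{rs}{k}\le rs+(200e)^{rs/200}\le rs+2^{rs/20}$. So the failure probability is at most
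\[
\sum_{2\le s\le n/2}\bigl(rs+2^{rs/20}\bigr)(s/n)^{rs/12}.
\]
Each term tends to $0$ as $n\to\infty$ and is at most $(rs+2^{rs/20})2^{-rs/12}$, which is summable in $s$. Hence the sum is $o(1)$.
\end{proof}

Thus \whp\ $G(n,r)$ is bridgeless and satisfies \eqref{eq:exp} with $\phi=1/200$. It remains to prove Theorem~\ref{thm:exp}.

\subsection{Coloring the edges}

Let $G$ be as in Theorem~\ref{thm:exp}. By \eqref{eq:exp}, a set $S$ with $|S|\le n/2$ has at least $\phi|S|$ neighbors outside $S$. So every ball of radius $R=\lceil\log_{1+\phi}n\rceil$ has more than $n/2$ vertices, and any two such balls meet. Hence $G$ is connected, and a breadth first spanning tree $T$ has depth at most $2R$ and diameter at most
\[
\ell=4R=O(\phi^{-1}\log n).
\]

\subsubsection{The first round}

Let $z$ be a centroid of $T$, that is, a vertex such that every component of $T-z$ has at most $n/2$ vertices. (A vertex minimizing the order of the largest component will do.) Collect these components, largest first, until their union $B$ has at least $n/4$ vertices. Then $n/4\le|B|\le n/2$. Put $A=V\setminus B$, so that $z\in A$.

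Root $T$ at $z$. Label the edge of $T$ that joins a vertex $v$ at depth $i$ to its parent by
\[
\begin{cases}
i&\text{if }v\in A,\\
2\ell+2-i&\text{if }v\in B,
\end{cases}
\]
and label every edge outside $T$ by $\ell+1$.

An edge $ab$ with $a\in A\setminus\{z\}$ and $b\in B$ joins different components of $T-z$, so it is not in $T$. It defines an increasing ear of $\{z\}$: go down $T$ from $z$ to $a$, cross to $b$, and go up $T$ to $z$. Let $D_0$ consist of $z$ and the vertices of all these ears. Every edge between $A$ and $B$ has an end in $D_0$. So Lemma~\ref{lem:color} and \eqref{eq:exp} show that $G[D_0]$ is connected, with
\begin{equation}\label{eq:first}
rc(G[D_0])\le2\ell+1\qquad\text{and}\qquad|D_0|\ge e(A,B)/r\ge\phi n/4 .
\end{equation}

\subsubsection{The later rounds}

Let $L=\lceil24/\phi^2\rceil$. Suppose that $D\supseteq D_0$, that $G[D]$ is connected, and that $U=V\setminus D$ is nonempty. By \eqref{eq:exp} and \eqref{eq:first},
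\[
e(D,U)\ge\phi r\min\{|D|,|U|\}\ge\phi^2r|U|/4\ge6r|U|/L .
\]
Lemma~\ref{lem:ears} now gives at least $2r|U|/L$ edge disjoint ears of $D$. All of their edges meet $U$, so their total length is at most $r|U|$, and at most $r|U|/L$ of them are longer than $L$. Discard those. At least $r|U|/L$ ears remain. Each contains a vertex of $U$, and no vertex lies on more than $r$ of them, so they cover at least $|U|/L$ vertices of $U$.

Label the edges of each remaining ear $1,2,3,\ldots$ in order. This is consistent because the ears are edge disjoint. By Lemma~\ref{lem:color} we obtain a set $D'\supseteq D$ such that $G[D']$ is connected,
\[
rc(G[D'])\le rc(G[D])+L\qquad\text{and}\qquad|V\setminus D'|\le(1-1/L)\,|V\setminus D| .
\]

Start from $D_0$ and repeat this step. After at most $\lceil L\log n\rceil$ rounds no vertex is left outside. Therefore
\[
rc(G)\le2\ell+1+L\lceil L\log n\rceil=O(\phi^{-4}\log n).
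\]
This proves Theorem~\ref{thm:exp}, and with it Theorem~\ref{thm:main}.\qed

\section{Conclusion}

The bound $rc(G(n,r))=O(\log n)$ depends on just two properties of the graph: edge expansion and the absence of bridges. The second cannot simply be dropped, because all bridges must receive different colors. Theorem~\ref{thm:exp} does not require $r$ to be constant, so it also applies to regular expanders of growing degree.

We have not tried to optimize $C$. It is large and does not decrease with $r$, so for large $r$ the bound $O(\log n/\log r)$ of~\cite{KKS} is stronger. It would be interesting to know whether $\phi^{-4}$ in Theorem~\ref{thm:exp} can be replaced by $\phi^{-1}$, which would match our bound on the diameter.

\end{document}
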